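\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}\par\smallskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Anomaly-Free $Z'$ Models with General Vector-Like Matter}

\bigskip
{\bf Abstract}
\end{center}

\noindent{\small
We solve the anomaly equations for a family-dependent U(1)$'$ when the Standard Model (SM) is extended by fermions that are vector-like under the SM but may be chiral under U(1)$'$. We allow any positive number of Dirac multiplets that are colour singlets or triplets, with arbitrary weak isospin and hypercharge. A single explicit polynomial formula then gives every integer solution outside an explicit proper subvariety. The remaining solutions come from degenerate cases of the same linear steps and from one auxiliary branch. For completely arbitrary extra fermions, we reduce the generic problem to one quadratic equation whose solubility is decided by a sign. It follows that any rational charges for the extra fermions can be completed by SM charges to an anomaly-free model. We show by example that for unrestricted representations no single formula can exist. We also solve in closed form the vector-like lepton scenario scanned by Ellis, Fairbairn and Tunney, and find that anomaly cancellation sets no lower limit on its muonic branching ratio.}

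\section{Introduction}

Measurements of $b\to s\ell^+\ell^-$ transitions have prompted many models with a $Z'$ boson whose couplings depend on the family. The lepton-universality ratios now agree with the SM~\cite{LHCb}, but tensions in other observables continue to motivate such models~\cite{PlanB}. Whatever becomes of these tensions, the U(1)$'$ charges must satisfy six Diophantine equations: four linear, one quadratic and one cubic.

Ellis, Fairbairn and Tunney~\cite{EFT} studied these equations under flavour assumptions suggested by the data. They added dark fermions or vector-like leptons, and found benchmark models by scanning small rational charges. A scan without flavour assumptions followed~\cite{Atlas}, as did the general solution of the pure U(1) equations~\cite{CDF,AGT1} and of the case with one charged family~\cite{AGT2}.

For three charged families, the strongest results that we know are the general solutions for the SM with an odd number $\geq3$ of singlets~\cite{AGT3}, and for the SM with two Higgsinos and three singlets~\cite{AMT}. Both rely on special double points of the equations, and the authors of~\cite{AMT} note that these methods do not extend to general fermion content. More recently, Gripaios and Nguyen showed that a theory with a single U(1) factor typically gives a unirational variety~\cite{GN1}, which supplies infinitely many solutions but not necessarily all. They also formulated the case of two U(1) factors as a problem about lines on a cubic, and solved small examples~\cite{GN2}.

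In this paper we give a general solution that is uniform in the fermion content (Theorem~\ref{th:main}). It covers all Dirac multiplets that can mix with SM fermions through the Higgs doublet, in any number and combination, and it includes the spectra of~\cite{AGT3,AMT}. Table~\ref{tab:run} shows it at work for an exotic lepton doublet. We then treat arbitrary extra fermions, including chiral ones (Theorem~\ref{th:any}). Finally we return to the vector-like leptons of~\cite{EFT,AQSS}, and Table~\ref{tab:vll} shows a model that improves on the best suppression of the dimuon signal found in~\cite{EFT}. The Appendix shows that Theorem~\ref{th:main} needs some restriction on the representations.

Several ingredients are borrowed. The vector $f$ below is third-family hypercharge~\cite{AD}, and $\eta$ is the analogue of a double point used in~\cite{AMT}. The idea of building chiral solutions from vector-like ones is from~\cite{CDF}, and our Step~3 is the classical tangent construction on a cubic~\cite{Kollar}. The Hasse--Minkowski theorem was applied to two-dimensional anomalies in~\cite{CGN}, and fibring in quadrics is a standard route to density statements~\cite{CSS}. We add two things: a reflection that extracts five vector-like directions from the SM families themselves, and a sign argument showing that the tangent construction then reaches the solutions.

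\section{General Solutions for Anomaly Cancellation}

We write all fermions as left-handed multiplets $\alpha=1,\dots,N$, of dimension $d_\alpha$, hypercharge $y_\alpha/6$ and rational U(1)$'$ charge $x_\alpha$. The SM species $Q,U,D,L,E$ have
\[
d=(6,3,3,2,1),\qquad y=(1,-4,2,-3,6).
\]
The extra fermions have rational hypercharges, and are assumed to cancel their own SM anomalies. Vectors are multiplied componentwise, and $\tr{v}\equiv\sum_\alpha d_\alpha v_\alpha$. The conditions to be solved are
\begin{enumerate}
\item[(a)] SU(3)$^2\times$U(1)$'$: $\sum_\alpha T^{(3)}_\alpha x_\alpha=0$,
\item[(b)] SU(2)$^2\times$U(1)$'$: $\sum_\alpha T^{(2)}_\alpha x_\alpha=0$,
\item[(c)] U(1)$_Y^2\times$U(1)$'$: $\tr{y^2x}=0$,
\item[(d)] U(1)$_Y\times$U(1)$'^{\,2}$: $\tr{yx^2}=0$,
\item[(e)] U(1)$'^{\,3}$: $\tr{x^3}=0$,
\item[(f)] gravitational: $\tr{x}=0$,
\end{enumerate}
where $T_\alpha$ is the Dynkin index of the whole multiplet. Let $V$ be the space of solutions of the linear conditions (a, b, c, f). It contains $y$. Condition (b) fixes the charge $L_1$, and (a, c, f) then fix $U_1,D_1,E_1$. The other $N-4$ charges are free coordinates on $V$.

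\head{The fermion spectra}

We group the multiplets into $K$ disjoint {\it blocks} of three kinds:
\begin{itemize}
\item the three copies of a SM species;
\item a Dirac pair $R\oplus\bar R$, which may be two copies of a self-conjugate $R$;
\item three copies of a self-conjugate multiplet, which has $y=0$.
\end{itemize}
Multiplets may be left outside all blocks. For vector-like extra matter this is unnecessary, unless some self-conjugate multiplet occurs exactly once. A {\it labelling} is a numbering $1,2,3$ of the members of each triple, chosen independently for each triple.

Our polynomial solution requires $K\geq6$, i.e., at least one non-SM block, and the following linear property:
\begin{quote}
(P) For every $x\in V$, at least two blocks have a sum of charges $\leq0$.
\end{quote}

\begin{lemma}\label{le:P}
Property {\rm(P)} holds in each of the following cases.
\begin{enumerate}
\item[\rm(i)] All multiplets lie in blocks and are colour singlets or (anti)triplets.
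\item[\rm(ii)] All multiplets lie in blocks and are weak singlets or doublets.
\item[\rm(iii)] The extra fermions are colourless blocks and any number of SM singlets.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), condition (a) says that $\sum d_\alpha x_\alpha$ vanishes over the coloured multiplets. By (f) it also vanishes over the colourless ones. Each group therefore contains a block with sum $\leq0$. Case (ii) follows in the same way from (b).

In case (iii), (a) requires a coloured block with sum $\leq0$, and (b) requires a block with weak isospin and sum $\leq 0$. If (P) failed, both would be $Q$, and all other block sums $\Sigma_j$ would be positive. Using $2\Sigma_Q+\Sigma_U+\Sigma_D=0$, condition (c) would read
$45\Sigma_U+9\Sigma_D+18\Sigma_L+36\Sigma_E+(\text{non-negative terms})=0$, which is impossible.
\end{proof}

\head{Reversing the hypercharge of one family}

Let $f$ equal $y$ on the third member of each SM species and vanish elsewhere, and put
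\[
\eta=y-2f .
\]
One family is free of SM anomalies, so $f\in V$ and $\tr{f^3}=0$. Also $yf=f^2$.

\begin{lemma}\label{le:refl}
Let $v\in V$, let $t$ satisfy
\begin{equation}
\tr{fv^2}+t\tr{f^2v}=0, \label{refl}
\end{equation}
and put $\tilde v=v+tf$. Then
\[
\tr{\tilde v^3}=\tr{v^3},\qquad \tr{y\tilde v^2}=\tr{\eta v^2},\qquad \tr{\eta\tilde v^2}=\tr{yv^2}.
\]
Moreover, $-t$ solves \eqref{refl} for $\tilde v$.
\end{lemma}

\begin{proof}
The cubic changes by $3t\,(\tr{fv^2}+t\tr{f^2v})=0$. We have $\tr{f^2\tilde v}=\tr{f^2v}$ and $\tr{f\tilde v^2}=\tr{fv^2}+2t\tr{f^2v}=-\tr{fv^2}$. The quantity $\tr{(y-f)v^2}$ does not involve the shifted charges, and $y$ and $\eta$ are $(y-f)\pm f$. All the statements follow.
\end{proof}

Thus, where $\tr{f^2x}\neq0$, the reflection $x\mapsto\tilde x$ is a bijection between solutions of (d, e) and solutions of
\begin{equation}
\tr{\eta\tilde x^2}=0,\qquad\tr{\tilde x^3}=0. \label{eta}
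\end{equation}
In \eqref{eta}, the second and third families behave like a Dirac pair.

In each block $j$ we single out two members $j^\pm$. They are $R$ and $\bar R$ for a Dirac pair, and members $2$ and $3$ for a triple. They have the same dimension $d_j$ and opposite values $\pm\eta_j$ of $\eta$. Let $e_j\in V$ equal $\pm1$ on $j^\pm$ and vanish elsewhere. For $v\in V$ define
\begin{equation}
a_j=d_j(v_{j^+}+v_{j^-}),\qquad m_j=v_{j^+}-v_{j^-},\qquad n=\sum_ja_j\eta_j^2 .
\end{equation}
For any $p=\sum_jp_je_j$ we have $\tr{\eta p^2}=\tr{p^3}=0$ and
\begin{equation}
\tr{\eta pv}=\sum_ja_j\eta_jp_j,\qquad
\tr{p^2v}=\sum_ja_jp_j^2,\qquad
\tr{pv^2}=\sum_ja_jm_jp_j. \label{ids}
\end{equation}
Adding any $e_j$ to $v$ leaves all the $a_j$ unchanged. We write $\varphi(\vec p\,)=\sum_j a_jp_j^2$, and let $H\subset\mathbb Q^K$ be the subspace $\sum_j a_j\eta_jp_j=0$.

\head{Including vector-like matter: the general solution}

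The construction involves only linear equations.
\begin{enumerate}
\item[1.] Choose $p\neq0$. Then choose $v\in V$ with $\tr{\eta pv}=\tr{p^2v}=0$.
\item[2.] Replace $v$ by $v+te_E$, where $\tr{\eta v^2}+2t\tr{\eta e_Ev}=0$.
\item[3.] Replace $v$ by $v+tp$, where $\tr{v^3}+3t\tr{pv^2}=0$.
\item[4.] Replace $v$ by $v+tf$, where $\tr{fv^2}+t\tr{f^2v}=0$.
\end{enumerate}
If an equation reads $0=0$ then $t$ is free, and if it has no solution the input is discarded. This is how degenerate cases are treated in~\cite{AGT3}.

Every output is anomaly-free. Step~2 preserves the conditions of Step~1 and makes $\tr{\eta v^2}$ vanish. Step~3 preserves this because $\tr{\eta pv}=\tr{\eta p^2}=0$, and it makes $\tr{v^3}$ vanish because $\tr{p^2v}=\tr{p^3}=0$. Step~4 then gives (d, e) by Lemma~\ref{le:refl}.

To put this in closed form, let $g_L\in V$ equal $+1$ on $L_2$ and $-1$ on $L_1$, and define $g_E$ similarly. For {\it arbitrary} $v\in V$ and $p=\sum_j p_je_j$, set
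\begin{equation}
\boxed{\begin{aligned}
v_1&=6p_Lp_E(2p_L+p_E)\,v+p_E\big(p_E\tr{\eta pv}-6\tr{p^2v}\big)g_L\\
&\qquad-2p_L\big(p_L\tr{\eta pv}+3\tr{p^2v}\big)g_E,\\
v_2&=2\tr{\eta e_Ev_1}\,v_1-\tr{\eta v_1^2}\,e_E,\\
v_3&=3\tr{pv_2^2}\,v_2-\tr{v_2^3}\,p,\\
x&=\tr{f^2v_3}\,v_3-\tr{fv_3^2}\,f .
\end{aligned}} \label{formula}
\end{equation}
The first line solves Step~1, as one checks using
\[
\tr{\eta pg_L}=-6p_L,\quad \tr{p^2g_L}=2p_L^2,\quad \tr{\eta pg_E}=6p_E,\quad \tr{p^2g_E}=p_E^2 .
\]
The other lines are Steps 2--4 with denominators cleared. Hence $x$ satisfies (a)--(f) identically in the $N-4+K$ parameters.

There is one auxiliary branch, for solutions with $\tr{f^2x}=0$. It uses the lepton-number difference $k=g_L-g_E$, which obeys $\tr{yk^2}=\tr{f^2k}=0$.
\begin{enumerate}
\item[$1'$.] Choose $v\in V$ with $\tr{f^2v}=0$.
\item[$2'$.] Replace $v$ by $v+tk$, where $\tr{yv^2}+2t\tr{ykv}=0$.
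\item[$3'$.] Replace $v$ by $v+tf$, where $\tr{v^3}+3t\tr{fv^2}=0$.
\end{enumerate}
Step~$2'$ imposes (d). Since $\tr{f^2v}=\tr{f^3}=0$, Step~$3'$ preserves (d) and imposes (e).

We call a solution $x$ {\it generic} if, for every labelling, $\tr{f^2x}\neq0$ and
\begin{equation}
a_1\cdots a_K\;n\;(2m_L+m_E)\neq0\qquad\text{at }\tilde x. \label{generic}
\end{equation}
Lemma~\ref{le:irr} below justifies the name.

\begin{theorem}\label{th:main}
Suppose that $K\geq6$ and {\rm(P)} holds.
\begin{enumerate}
\item[\rm(i)] Every generic solution is, after relabelling and rescaling, the value of \eqref{formula} at integer parameters.
\item[\rm(ii)] Every solution without exception is, after relabelling, an output of Steps $1$--$4$ or of Steps $1'$--$3'$.
\end{enumerate}
\end{theorem}

The arithmetic input is Meyer's theorem: a rational quadratic form in at least five variables that takes both signs has a non-trivial rational zero~\cite[Ch.~IV, \S3.2]{Serre}.

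\begin{proof}
Let $x$ be a solution. In every triple, give the label $3$ to a member with the {\it median} charge. This fixes $f$. If $\tr{f^2x}=0$, then Steps $1'$--$3'$ return $x$ from $v=x$ with zero shifts. Otherwise let $\tilde x=x+sf$ be its reflection, which satisfies \eqref{eta}.

{\it Signs.} We first assign the labels $1,2$ so that, at $\tilde x$, two of the $a_j$ are $\geq0$ and two others are $\leq0$. Consider
\[
x'=x+\tfrac12sy\in V .
\]
It has the same $a_j$ as $\tilde x$. Indeed, in a SM block both vectors add $sy_j$ to $x_2+x_3$, and in the other blocks neither changes the sum over $j^\pm$.

Property (P), applied to $x'$ and $-x'$, shows that the two smallest block sums of $x'$ are $\leq0$ and the two largest are $\geq0$. Since $K\geq4$, we can take these to belong to four different blocks. For a Dirac pair, $a_j$ has the sign of the block sum.

In a triple, $x'$ differs from $x$ by a constant, so member $3$ is still the median. For numbers $z_1\leq z_2\leq z_3$ with sum $\Sigma$,
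\[
z_1+z_2\leq\tfrac23\Sigma\leq z_2+z_3 .
\]
If the block sum is $\geq0$ we therefore obtain $a_j\geq0$ by giving the label $2$ to the largest charge. If it is $\leq0$ we obtain $a_j\leq0$ by giving that label to the smallest. These choices affect neither $f$ nor $s$, so the required signs can be arranged.

{\it The tangent direction.} We next find a non-zero $\vec p\in H$ with $\varphi(\vec p\,)=0$. If some $a_j$ vanishes, take $p=e_j$. Otherwise $\varphi$ is positive definite on one plane and negative definite on another. The hyperplane $H$ meets both planes, so $\varphi|_H$ takes both signs. As $\dim H=K-1\geq5$, Meyer's theorem supplies $\vec p$.

By \eqref{ids}, this $p$ and $v=\tilde x$ satisfy Step~1. Steps 2 and 3 admit $t=0$, and Step~4 gives $t=-s$ and returns $x$. This proves (ii).

{\it Generic solutions.} If $x$ is generic then $\varphi$ is non-degenerate. The space $H$ is the $\varphi$-orthogonal complement of $\vec\eta$, and $\varphi(\vec\eta\,)=n\neq0$, so $\varphi|_H$ is also non-degenerate. Its zeros form an irreducible quadric that spans $H$. This quadric has a rational point, and projection from that point shows that its rational points are Zariski dense. We may thus choose $\vec p$ to avoid any finite set of hyperplanes of $H$.

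The forms $p_L$, $p_E$ and $2p_L+p_E$ do not vanish identically on $H$, because the equation of $H$ involves $p_Q$. The form $\sum_j a_jm_jp_j$ vanishes on $H$ only if $\vec m\propto\vec\eta$. That is excluded by \eqref{generic}, since $2\eta_L+\eta_E=0$. Choose $\vec p$ so that all four forms are non-zero.

With $v=\tilde x$, each of $v_1,v_2,v_3$ is then a non-zero multiple of $\tilde x$; for $v_2$ we use $a_E\neq0$. The last line of \eqref{formula} is a non-zero multiple of $x$. The formula is homogeneous in $v$ and $p$ separately, so both may be scaled to integers.
\end{proof}

\begin{lemma}\label{le:irr}
For any spectrum, {\rm(a)--(f)} define an irreducible variety $X$ of dimension $N-6$. The non-generic solutions lie in a proper subvariety of $X$.
\end{lemma}

\begin{proof}
Work over $\mathbb C$. Let $c=\tr{x^3}$, and let $q$ be either $\tr{yx^2}$ or $\tr{\eta x^2}$. Let $V_0\subset V$ be the ten-dimensional space in which only SM fermions are charged and each species sums to zero. On $V_0$ the form $q$ has rank $10$. Its rank on $V$ is thus at least $5$, so $\mathbb C[V]/(q)$ has unique factorization, by Klein's theorem~\cite[Ex.~II.6.5]{Hartshorne}.

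If $c$ were not prime in this ring, we could write $c=\ell q'+\ell'q$ with $\ell,\ell'$ linear and $q'$ quadratic. These four forms have a common non-trivial zero in $V_0$, which would be a critical point of $c|_{V_0}$. But $c|_{V_0}$ is a sum of five terms $-3d_j\,x_1x_2(x_1+x_2)$ in separate variables, and has no critical point except $0$.

Hence $(q,c)$ is a prime ideal, and it contains no non-zero linear form. So $X$ and the variety \eqref{eta} are both irreducible of dimension $N-6$, and neither lies in a hyperplane of $V$. The reflection identifies dense open subsets of the two. The quantity $\tr{f^2x}$ and the factors in \eqref{generic} are non-zero linear forms on $V$, and there are finitely many labellings. The claim follows.
\end{proof}

\head{Two examples}

Table~\ref{tab:run} follows the construction for one Dirac lepton doublet $\Psi^\pm$ with $y=\pm9$, which contains a doubly-charged lepton. We take $p=e_L+2e_E+e_\Psi$. Steps 2, 3 and 4 give $t=-4$, $-4$ and $-8/3$. As in models (D, E) of~\cite{EFT}, the resulting $Z'$ does not couple to the first two quark families.

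\begin{table}[h]
\centering\small
{\bf Model with an exotic lepton doublet}\\[2mm]
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 &$Q_3$&$U_3$&$D_3$&$L_{1,2,3}$&$E_{1,2,3}$&$\Psi^+,\Psi^-$\\ \hline\hline
Step 1&$0$&$-4$&$4$&$-2,\,12,\,-11$&$1,\,0,\,-1$&$1,\,0$\\
Step 2&$0$&$-4$&$4$&$-2,\,12,\,-11$&$1,\,-4,\,3$&$1,\,0$\\
Step 3&$0$&$-4$&$4$&$-2,\,8,\,-7$&$1,\,-12,\,11$&$-3,\,4$\\ \hline
Step 4 ($\times3$)&$-8$&$20$&$-4$&$-6,\,24,\,3$&$3,\,-36,\,-15$&$-9,\,12$\\ \hline
\end{tabular}
\caption{\it The charges after each step. The last row is anomaly-free. The quarks of the first two families are neutral throughout.}
\label{tab:run}
\end{table}

In the other direction, consider the model in Table~3 of~\cite{EFT}. With the medians last, it has $Q=(-2,1,1)$, $U=D=0$, $L=(4,0,1)$ and $E=(-3,0,-1)$. Its Dirac doublet has charges $(-4,-1)$ and its Dirac singlet has $(4,0)$. We find $s=1/2$ and
\[
\vec\eta=(1,-4,2,-3,6,-3,6),\qquad \vec a=(15,-6,3,-1,2,-10,4).
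\]
The vector $\vec p=(0,0,2,2,1,-1,0)$ lies in $H$, with $\varphi(\vec p\,)=0$ and $\sum_j a_jm_jp_j=-41$. So \eqref{formula} reproduces this model.

\head{Including arbitrary extra fermions}

We now drop (P) and allow $K=5$, so the extra fermions are unrestricted. Write $\tilde x=b+\frac12\sum_jm_je_j$, where $b\in V$ has equal charges on $j^+$ and $j^-$ for every $j$. The $a_j$ depend only on $b$. By \eqref{ids}, the equations \eqref{eta} become
\[
\sum_ja_j\eta_jm_j=-\tr{\eta b^2},\qquad \sum_ja_jm_j^2=-\tfrac43\tr{b^3}.
\]
For $n\neq0$ the first equation gives $\vec m=-\tr{\eta b^2}\,\vec\eta/n+\vec m'$ with $\vec m'\in H$. The second is then
\begin{equation}
\varphi(\vec m')=\Delta(b)\equiv-\tfrac43\tr{b^3}-\frac{\tr{\eta b^2}^2}{n}. \label{quadric}
\end{equation}

The polynomial $n\Delta$ is not identically zero. To see this, let $b(u)\in V_0$ have charges $(-2u_j,u_j,u_j)$ in the five SM species. Then $\tr{\eta b^2}=4\sum_j d_jy_ju_j^2$ has rank $5$, so it cannot vanish on the whole hyperplane $n=0$. Equation \eqref{quadric} has complex solutions whenever $a_1\cdots a_K\,n\neq0$. By Lemma~\ref{le:irr}, the next theorem therefore describes all solutions outside a proper subvariety of $X$.

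\begin{theorem}\label{th:any}
Take any spectrum, and any rational $b$ with $a_1\cdots a_K\,n\,\Delta\neq0$. Delete from the list $a_1,\dots,a_K$ one entry with the sign of $n$. Then \eqref{quadric} has a rational solution if and only if a remaining entry has the sign of $\Delta$. In that case the rational solutions are dense among the real ones, and they all follow from any one of them by drawing chords.
\end{theorem}

\begin{proof}
The splitting $\mathbb Q^K=\mathbb Q\vec\eta\oplus H$ is orthogonal, so the remaining signs give the signature of $\varphi|_H$. The stated condition is thus necessary. If it holds, then $\varphi(\vec m')-\Delta z^2$ is an indefinite form in $K\geq5$ variables, and has a rational zero by Meyer's theorem. Since $\varphi|_H$ is non-degenerate, it then represents $\Delta$~\cite[Ch.~IV, \S1.6]{Serre}. The quadric \eqref{quadric} is smooth, and projection from a rational point gives the last statements.
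\end{proof}

\begin{corollary}\label{co}
For any spectrum:
\begin{enumerate}
\item[\rm(i)] every smooth real point of $X$ is a limit of rational solutions;
\item[\rm(ii)] any rational charges for the extra fermions can be completed to a solution by suitable rational SM charges.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) A proper subvariety is nowhere dense in the smooth real locus. We may therefore assume that $\tr{f^2x}\neq0$, and that $a_1\cdots a_K\,n\,\Delta\neq0$ at $\tilde x$. A nearby rational $b$ gives the same signs, and its quadric \eqref{quadric} has real points near $\vec m'$. Approximate these using Theorem~\ref{th:any}, and reflect back.

(ii) Use only the five SM blocks. Take $b=b_0+b(u)$, where $b_0$ carries the prescribed charges. As $u$ varies, the $a_j$ take arbitrary values. The quartic part of $n\Delta$ in $u$ is non-zero, as shown above. We can thus choose a rational $u$ such that $a_1\cdots a_5\,n\,\Delta\neq0$, the $a_j$ include two of each sign, and $(a_j\eta_j)$ is not proportional to $(d_jy_j^2)$.

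By Theorem~\ref{th:any}, rational points are dense on the quadric. The function $\tr{f^2\tilde x}=\tr{f^2b}-\frac12\sum_j d_jy_j^2m_j$ is not constant on it, so it is non-zero at one of these points. Reflecting this point changes only SM charges.
\end{proof}

Part (ii) complements the result of~\cite{BDS}, that arbitrary SM charges can be completed by choosing suitable extra fermions. Here the extra fermions and their charges are prescribed, and the SM families cancel their anomalies.

\head{Vector-like leptons with flavour restrictions}

Finally we impose the assumptions of~\cite{EFT,AQSS}, and use their left- and right-handed fields. The right-handed quarks and the electron are neutral. The first two quark doublets have charge $q\neq0$, and both chiralities of the muon have charge $\mu$. There is a Dirac doublet $\ell'$ and a charged Dirac singlet $\mu'$, with a common charge $z$ for $\ell'_L$ and $\mu'_R$. Denoting the other charges by the field names, the linear conditions give
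\[
t_L=-2q,\qquad \ell'_R=\mu+\tau_L+z,\qquad \mu'_L=\mu+\tau_R+z .
\]
With $\delta=\tau_R-\tau_L$, conditions (d) and (e) become
\begin{gather*}
(\mu+z)\,\delta=3q^2,\\
12q^3+(\mu+z)\big[2(\mu+\tau_L)(z+\tau_L)-(\mu+\tau_R)(z+\tau_R)\big]=0 .
\end{gather*}
Put $w=\tau_L-\delta+\mu$ and $w'=\tau_L-\delta+z$. The square bracket equals $ww'-2\delta^2$. Hence {\it all} solutions are given by choosing $\delta\neq0$ and a rational factorization
\begin{equation}
ww'=2\delta(\delta-2q),
\end{equation}
and setting
\begin{equation}
\mu+z=3q^2/\delta,\qquad \mu-z=w-w',\qquad \tau_L=w+\delta-\mu .
\end{equation}

When fermion masses are neglected, the fraction of the $Z'$ width going to $\mu$ and $\nu_\mu$ is $B=3\mu^2/\tr{x^2}$. The smallest value in the scan of~\cite{EFT} is $3/130$, which corresponds to $(q,\delta,w,w')=(1,-1,6,1)$. On the branch $\delta=2q$, $w=0$, however, $w'$ is free and hence so is $\mu$. The quarks alone give $\tr{x^2}\geq36q^2$, so $B\leq\mu^2/(12q^2)$. This can be made arbitrarily small with $\mu\neq0$. Table~\ref{tab:vll} shows an example.

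\begin{table}[h]
\centering\small
{\bf Models with vector-like leptons}\\[2mm]
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|}
\hline
 &$q$&$t_L$&$\mu$&$\tau_L$&$\tau_R$&$z$&$\ell'_R$&$\mu'_L$&$B$\\ \hline\hline
Ref.~\cite{EFT}&$1$&$-2$&$1$&$4$&$3$&$-4$&$1$&$0$&$3/130$\\
$\delta=2q,\ w=0$&$2$&$-4$&$1$&$3$&$7$&$2$&$6$&$10$&$3/398$\\ \hline
\end{tabular}
\caption{\it The benchmark of~\cite{EFT}, and a member of the family in which $B\to0$ as $\mu/q\to0$.}
\label{tab:vll}
\end{table}

\section{Summary and Conclusions}

We have solved the U(1)$'$ anomaly equations for three SM families accompanied by any positive number of colour-singlet or colour-triplet Dirac multiplets, and for the other spectra with $K\geq6$ that satisfy (P). The formula \eqref{formula} has the same form for all of them and gives every generic solution. For other spectra, Theorem~\ref{th:any} reduces the generic problem to a sign test and one quadratic equation. Anomaly cancellation by itself leaves the charges of the extra fermions free, so restrictions on them such as those in~\cite{EFT} arise only in combination with assumptions about the SM charges.

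The results have limits. The parametrization is redundant. As in~\cite{AGT3}, entering a degenerate branch is a condition on the earlier parameters, and we do not claim that the non-generic solutions are all values of \eqref{formula}. Imposing a flavour pattern on the general solution is a further Diophantine problem, which we have solved only for the vector-like lepton scenario. We have considered local anomalies only, and have not constructed scalar sectors or fitted data.

\section*{Appendix: A spectrum with no single formula}

We show that there is a vector-like spectrum for which no rational formula in free parameters gives all solutions outside a proper subvariety. This remains true if one allows relabelling, rescaling and shifts by $y$.

Using subscripts for $y$, add to the SM the Dirac fermion $R_0=(\mathbf{27},\mathbf5)_2$ and the Dirac fermions
\begin{gather*}
(\mathbf{36},\mathbf1)_0,\quad(\mathbf{27},\mathbf1)_0,\quad(\mathbf3,\mathbf1)_0,\quad(\mathbf1,\mathbf{13})_0,\quad2\times(\mathbf1,\mathbf8)_0,\quad(\mathbf1,\mathbf3)_0,\\
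(\mathbf1,\mathbf1)_{19},\quad(\mathbf1,\mathbf1)_1,\quad13\times(\mathbf1,\mathbf1)_0 .
\end{gather*}
The SU(3) indices of $\mathbf{36}$, $\mathbf{27}$, $\mathbf3$ are $105$, $27$, $1/2$. The SU(2) indices of $\mathbf{13}$, $\mathbf8$, $\mathbf5$, $\mathbf3$ are $182$, $42$, $10$, $2$. The sums of $(d,\,T^{(3)},\,T^{(2)},\,dy^2)$ are therefore
\[
270\times(1,1,2,4)\ \text{ over }R_0\oplus\bar R_0,\qquad 271\times(1,1,2,4)\ \text{ over all other fermions}.
\]
Let $x^0$ equal $-271/270$ on $R_0$ and $\bar R_0$, and $1$ elsewhere. Then $x^0$ lies in $V$ and satisfies (d).

Shifts by $y$ preserve (a)--(f), and we use them to make the charges of $R_0$ and $\bar R_0$ equal. Let $X'$ be the real projective variety of such solutions. Let $\mathcal C\subset X'$ consist of the points that can be normalized to $x^0+\xi$, where $\xi$ vanishes on $R_0$ and $\bar R_0$ and all $\xi_\alpha\geq-2$. Condition (f) gives $\tr{\xi}=0$, and (e) then gives
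\[
\sum_\alpha d_\alpha\,\xi_\alpha^2(3+\xi_\alpha)=\epsilon\equiv\frac{271\cdot541}{270^2}<4 .
\]
On $\mathcal C$ each term is at least $\xi_\alpha^2$, so $|\xi_\alpha|\leq\sqrt\epsilon<2$. Hence $\mathcal C$ is both compact and open in $X'$. It is also invariant under permutations of identical multiplets.

There are smooth real solutions both inside and outside $\mathcal C$.
\begin{itemize}
\item Inside, take $\xi=\sqrt{\epsilon/6}\;e_j$ for a neutral singlet pair $j$. To first order, moving along $e_j$ changes (e) but not (d). Moving along the corresponding vector for a charged singlet pair changes (d).
\item Outside, take $x=k$. To first order, moving along $g_L$ changes (d) but not (e), while moving along $e_L$ changes (e).
\end{itemize}
By Corollary~\ref{co}(i), rational solutions are dense near both points. They cannot all lie in a proper subvariety in either neighbourhood, since $X$ is irreducible.

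A rational formula in $M$ parameters defines a map from $\mathbb R^M$ to $X'$. Once denominators and common factors are removed, this map is continuous outside a set of codimension at least two. The complement of such a set is connected, so the image lies entirely inside $\mathcal C$ or entirely outside it. The formula therefore misses a Zariski-dense set of rational solutions.

\end{document}
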